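\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cs}{\mathsf c}
\newcommand{\ds}{\mathsf d}
\newcommand{\es}{\mathsf e}
\newcommand{\ts}{\mathsf t}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Sharp exit times for the Korteweg-de Vries soliton\\ under small additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
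A soliton of the Korteweg-de Vries equation is perturbed by an additive noise of amplitude $\epsilon$, colored in space by a Hilbert-Schmidt operator $\Phi$. We prove that the exit time from the $H^1$ neighborhood of radius $\alpha$ of the modulated soliton, multiplied by $\epsilon^2$, converges to the constant $\alpha^2/\|\Phi\|^2_{\rm HS}$. For the mean exit time this holds uniformly over all operators $\Phi$. The exit is caused by radiation alone: in the uniform norm the soliton survives for times much longer than $\epsilon^{-2}$. We also find the limit law of the exit time from a neighborhood of the deterministic soliton. Its order is $\epsilon^{-1}$ for every fixed $\Phi$, and $\epsilon^{-2/3}$ for a suitably spread noise. Finally we obtain the sharp asymptotic constants in the large deviation bounds of de Bouard and Gautier for both problems.
\end{abstract}

\section{Introduction}

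Long waves of small amplitude that travel in one direction on shallow water are described by the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u+\partial_x(u^2)=0,\qquad x\in\R .
\end{equation}
Its solitons are the waves $\varphi_c(x-ct)$, where $\varphi_c(x)=\frac{3c}2\sech^2(\sqrt c\,x/2)$ and $c>0$. We fix $c_0>0$ and write $\varphi=\varphi_{c_0}$. The flow on $H^1=H^1(\R)$ preserves
$$\mathbf M(u)=\frac12\int u^2,\qquad \mathbf H(u)=\frac12\int u_x^2-\frac13\int u^3 .$$
The second variation of $\mathbf H+c_0\mathbf M$ at $\varphi$ is coercive on the functions orthogonal in $L^2$ to $\varphi$ and $\varphi'$, and this yields orbital stability \cite{Be,BSS}. For asymptotic stability see \cite{PW,MM,MV}.

We study the equation with a random force,
\begin{equation}\label{skdv}
du+\big(\partial_x^3u+\partial_x(u^2)\big)dt=\epsilon\,dW,\qquad u(0)=\varphi .
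\end{equation}
Here $W=\sum_i\beta_i\Phi e_i$, the $\beta_i$ are independent Brownian motions, $(e_i)$ is an orthonormal basis of $L^2$, and $\Phi\ne0$ belongs to the space $\mathcal L_2^{0,1}$ of Hilbert-Schmidt operators from $L^2$ to $H^1$. We use the norm $\|f\|_{H^1}^2=\int (f^2+f_x^2)$, and $\|\Phi\|_{\mathcal L^{0,1}}$ is the operator norm. By \cite{dBD1}, \eqref{skdv} has a global solution with continuous paths in $H^1$. The total strength of the noise is
$$\delta=\epsilon\|\Phi\|_{\mathcal L_2^{0,1}} .$$

A function $u$ near the translates of $\varphi$ decomposes as
\begin{equation}\label{mod}
u=\varphi_{\mathcal C}(\cdot-\X)+\eta,\qquad \eta\perp\varphi(\cdot-\X),\quad \eta\perp\varphi'(\cdot-\X)\quad\text{in }L^2 .
\end{equation}
Let $c(t),x(t),\eta(t)$ be the values of $\mathcal C,\X,\eta$ at $u(t)$. The exit times from a neighborhood of the deterministic soliton and of the modulated soliton are
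\begin{align*}
\tilde\tau_\alpha&=\inf\{t:\ \|u(t)-\varphi(\cdot-c_0t)\|_{H^1}\ge\alpha\},\\
\tau_\alpha&=\inf\{t:\ |c(t)-c_0|\ge\alpha\ \text{ or }\ \|\eta(t)\|_{H^1}\ge\alpha\}.
\end{align*}
Throughout, $0<\alpha\le\alpha_0$, where $\alpha_0$ is small and depends only on $c_0$.

De Bouard and Debussche \cite{dBD2} proved that $\Pb(\tau_\alpha\le T)=O(\epsilon^2T)$, and argued heuristically that $\tilde\tau_\alpha$ should be at most of order $\epsilon^{-2/3}$. De Bouard and Gautier \cite{dBG} then considered the operators $\Phi_n=(I-\Delta+\frac1n(x^2-\Delta)^m)^{-1/2}$, with $m$ large, which approximate a homogeneous noise. For these operators let $\mathcal I_\alpha(T)$ denote either of the numbers
$$-\liminf_{n\to\infty}\liminf_{\epsilon\to0}\epsilon^2\log\Pb(\tau_\alpha\le T),\qquad
-\limsup_{n\to\infty}\limsup_{\epsilon\to0}\epsilon^2\log\Pb(\tau_\alpha\le T),$$
and define $\tilde{\mathcal I}_\alpha(T)$ from $\tilde\tau_\alpha$ in the same way. All statements below hold for both choices.

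\begin{thrm}[\cite{dBG}]\label{old}
There are positive constants $C_j=C_j(\alpha,c_0)$ such that, for $T\ge1$,
$$\tilde{\mathcal I}_\alpha(T)\le\frac{C_1}{T^3},\qquad \frac{C_2}T\le\mathcal I_\alpha(T)\le\frac{C_3}T .$$
For fixed $\Phi$ and small $\epsilon^2T$ one has $\Pb(\tau_\alpha\le T)\le\exp\big(-C_2/(\epsilon^2T\|\Phi\|^2_{\mathcal L^{0,1}})\big)$.
\end{thrm}

In the lower bounds on these probabilities $T$ stays fixed as $\epsilon\to0$. They therefore suggest the typical exit times but do not determine them. We know of no later improvement for \eqref{skdv}. Subsequent work treats multiplicative homogeneous noise, for which persistence is proved on times small compared with $\epsilon^{-2}$ by de Bouard and Debussche \cite{dBD3}, Westdorp and Hupkes \cite{WH}, and Holmer and Zhang \cite{HZ}. In \cite{WH}, a bound on the remainder in the uniform norm is singled out as the missing step toward longer times in that model.

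Our main result is such a bound for additive noise. The solution stays uniformly close to a translate of $\varphi$ up to any multiple of $\delta^{-2}$, although the remainder is then no longer small in $H^1$ (Theorem \ref{unif}). From it we deduce (Theorem \ref{main}) that
\begin{equation}\label{res1}
\E\tau_\alpha\sim\frac{\alpha^2}{\epsilon^2\|\Phi\|^2_{\mathcal L_2^{0,1}}}\qquad\text{as $\delta\to0$, uniformly in $\Phi$,}
\end{equation}
and that $\tau_\alpha/\E\tau_\alpha\to1$ in probability, for each fixed $\Phi$ and uniformly over the $\Phi_n$. ``Uniformly in $\Phi$'' means along every sequence of pairs $(\epsilon,\Phi)$ with $\delta\to0$.

Let $\ell_\alpha$ be the positive solution of $\|\varphi(\cdot-\ell)-\varphi\|_{H^1}=\alpha$; it is unique because $\alpha_0$ is small. For each fixed $\Phi$ we show (Theorem \ref{phase}) that
\begin{equation}\label{res2}
\epsilon\tilde\tau_\alpha\to\ell_\alpha/|\Xi|\quad\text{in probability,}
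\end{equation}
with $\Xi$ an explicit nondegenerate Gaussian variable. So the scale $\epsilon^{-2/3}$ does not occur for a fixed noise. We recover it, with its limit law, for a noise spread over a length $\epsilon^{-2/3}$. Finally, Theorems \ref{ld1} and \ref{ld2} sharpen Theorem \ref{old} to
\begin{equation}\label{res3}
\tilde{\mathcal I}_\alpha(T)\sim\frac{243\,c_0\,\ell_\alpha^2}{8\|\varphi\|_{H^{-1}}^2T^3}\quad(T\to\infty),\qquad
\mathcal I_\alpha(T)\sim\frac{\mu\alpha^2}{2T}\quad(T\to\infty,\ \alpha\to0),
\end{equation}
where $\mu$ is the infimum of the Rayleigh quotient \eqref{mu}.

Several tools come from earlier work. Measuring the velocity by the eigenvalue of the Lax operator is classical in soliton perturbation theory; for random perturbations see \cite{Ga} and especially \cite{HZ}. Removing the soliton by the Miura map, and then using Kato's smoothing identity, follows \cite{MV,BK}. Lemma \ref{mor} is a localized version of Tao's monotonicity formula \cite{Ta}, in the spirit of Dodson \cite{Do}. The virial argument in Proposition \ref{avg} adapts \cite{MP,MMPP}. Proposition \ref{transport} combines Gardner's conservation laws, which are close to those used in \cite{KV}, with the phase space methods of \cite{LP}.

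Since the proofs use integrability, they do not extend to other powers in the nonlinearity, unlike those of \cite{dBG}. We do not determine the second constant in \eqref{res3} at fixed $\alpha$, nor the actual lifetime of the soliton in the uniform norm.

\section{Position, eigenvalue and Miura variables of the soliton}

We write $\|\cdot\|_m$ for the $L^m$ norm and $(\cdot,\cdot)$ for the $L^2$ product. Constants never depend on $\epsilon$ or $\Phi$. It is convenient to use $q=-u/3$ alongside $u$. Then
\begin{equation}\label{qeq}
dq+(q_{xxx}-6qq_x)dt=dN,\qquad N=\sum_i\beta_i\phi_i,\quad\phi_i=-\tfrac\epsilon3\Phi e_i .
\end{equation}
Put $F=\sum_i\phi_i^2$, so that $\|F\|_1\le\delta^2$. The soliton becomes $S=-2\kappa_0^2\sech^2(\kappa_0x)$ with $\kappa_0=\sqrt{c_0}/2$, and $S_y=S(\cdot-y)$.

We use the following standard facts on the deterministic equation, see \cite{KPV}. It is globally well posed in $H^1$ and preserves the Schwartz class. The norm of $q_x$ in $L^4(0,T;L^\infty)$ is bounded in terms of $T$ and $\|q(0)\|_{H^1}$. The contraction argument allows a force in $L^1(0,T;H^1)$, on which the solution depends continuously, or a force that is a locally Lipschitz function of the solution in $H^1$.

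For a functional $\mathcal F(t,q)$, let $\dot{\mathcal F}$ be its derivative along Schwartz solutions of the unforced equation. The following mollification argument is used for the eigenvalue in \cite{HZ}.

\begin{lmm}\label{ito}
Let $\mathcal F$ be smooth for $q$ in an open subset of $H^1$, with gradient locally bounded in $L^2$. Suppose that $\dot{\mathcal F}$ extends continuously to this set. As long as $q$ stays in it,
$$d\mathcal F=\Big(\dot{\mathcal F}+\tfrac12\sum_iD^2\mathcal F[\phi_i,\phi_i]\Big)dt+D\mathcal F\,dN .$$
The corresponding chain rule holds for a deterministic force in $L^1(0,T;H^1)$.
\end{lmm}

\begin{pf}
Let $P_n$ be the Fourier projection on $[-n,n]$. The process $P_nq$ solves \eqref{qeq} with noise $P_nN$ and the extra force $3\partial_x[P_n(q^2)-(P_nq)^2]$. Locally uniformly in time, $P_nq\to q$ in $H^1$ and this force tends to $0$ in $L^2$. Apply It\^o's formula to $\mathcal F(t,P_nq)$, localize, and let $n\to\infty$.
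\end{pf}

The same formula holds for $\mathbf H$ \cite{dBD2}. For $\Lambda(u)=\|u\|_{H^1}^2-\frac23\int u^3$ it reads
\begin{equation}\label{energy}
d\Lambda(u)=\big(\delta^2-18(u,F)\big)dt+2\epsilon\,(u-u_{xx}-u^2,dW).
\end{equation}

Let $\ds(q)=\inf_y\|q-S_y\|_\infty$ and $\mathcal U=\{q\in H^1:\ds(q)\le\gamma_0\}$, with $\gamma_0$ small. The conditions in \eqref{mod} only test $u$ against Schwartz functions. Hence the implicit function theorem defines $\X$ and $\mathcal C$ on a neighborhood of $\mathcal U$, with first and second derivatives bounded with respect to the $L^2$ norm. Set $w=q-S_\X$. On $\mathcal U$,
\begin{equation}\label{wbd}
\|w\|_\infty\le C\ds(q),\qquad |\mathcal C-c_0|+\|\eta+3w\|_{H^1}+|\dot\X-c_0|\le C\|w\|_\infty .
\end{equation}
For the last term, differentiate $(q,S'_\X)=0$ to get $\dot\X=[(q,S_\X'''')-3(q^2,S_\X'')]/(q,S_\X'')$. We fix $\gamma_0$ so that $\|w\|_\infty\le\kappa_0^2/16$ and $\dot\X\ge3c_0/4$ on $\mathcal U$.

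The next lemma says that the soliton leaves the noise behind. Let $G=e^{-\kappa_0|\cdot|/2}*F$ and $\Gamma(y)=\int_{-\infty}^yG$. Note that $0\le\Gamma\le C\delta^2$.

\begin{lmm}\label{outrun}
For small $\delta$ and while $q\in\mathcal U$, the drift of $\Gamma(x(t))$ is at least $\frac{c_0}2G(x(t))$. Hence, for bounded stopping times $\sigma'\le\sigma$ not exceeding the exit time from $\mathcal U$,
$$\E\int_{\sigma'}^\sigma G(x(t))dt\le\frac2{c_0}\,\E\int_{x(\sigma')}^\infty G\le C\delta^2 .$$
\end{lmm}

\begin{pf}
Since $|G'|\le CG$, Lemma \ref{ito} gives the drift $G(x(t))(\dot\X+O(\delta^2))$.
\end{pf}

For a large constant $K_0$ consider the conserved functional
$$\mathbf L(u)=(\mathbf H+c_0\mathbf M)(u)-(\mathbf H+c_0\mathbf M)(\varphi)+K_0(\mathbf M(u)-\mathbf M(\varphi))^2 .$$
The polynomial $v\mapsto\mathbf L(\varphi+v)$ starts with a quadratic form that is coercive on $v\perp\varphi'$. So for small $\|w\|_{H^1}$ we have $\mathbf L\asymp\|w\|^2_{H^1}$ and $\|D\mathbf L\|_{H^{-1}}\le C\|w\|_{H^1}$, and $D^2\mathbf L$ is bounded. It\^o's formula gives, for small $a$,
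\begin{equation}\label{lyap}
\Pb\big(\|w\|_{H^1}\text{ reaches $a$ by time }T\big)\le C\delta^2T/a^2 .
\end{equation}
If instead $u$ solves \eqref{kdv} with a right hand side $f$, then
\begin{equation}\label{lyapf}
\big|\tfrac d{dt}\mathbf L^{1/2}\big|\le C\|f\|_{H^1}.
\end{equation}

The unforced flow preserves the spectrum of $L_q=-\partial_x^2+q$. Let $\lambda_1=-\kappa^2\le\lambda_2\le0$ be its first two min-max values; they are $1$-Lipschitz functions of $q\in L^\infty$. When $\kappa>0$ let $\psi>0$ be the normalized ground state, and set
$$\cs=4\kappa^2,\qquad p=-\psi_x/\psi,\qquad g=p^2-\kappa^2 .$$
Then $q=g-p_x$, and $p\to\pm\kappa$ at $\pm\infty$. Looking at the extrema of $p$ gives $\|p\|_\infty^2\le\kappa^2+\|q\|_\infty$. For $u=\varphi_c$ one has $\cs=c$, $\lambda_2=0$ and $\psi^2=\varphi_c/(6\sqrt c)$.

\begin{lmm}\label{gs}
Suppose $\|q-S_y\|_\infty\le\kappa_0^2/8$. Then $p(x)\sgn(x-y)\ge\kappa/2$ for $|x-y|\ge C$, and $\psi^2\le Ce^{-\kappa_0|x-y|/2}$. The $L^2$ distance from $\psi$ to the ground state of $L_{S_y}$ is at most $C\|q-S_y\|_\infty$, and
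$$D\cs(q)\phi=-4(\psi^2,\phi),\qquad|D^2\cs(q)[\phi,\phi]|\le C\|\psi\phi\|_2^2 .$$
\end{lmm}

\begin{pf}
For $|x-y|\ge C$ we have $|q|\le\kappa^2/2$, so $p_x<0$ wherever $|p|=\kappa/2$. On these two half-lines $p$ cannot cross $\pm\kappa/2$ upward. In view of its limits this proves the first claim, and the decay of $\psi$ follows. The rest is perturbation theory for a simple eigenvalue, since $\lambda_2-\lambda_1\ge3\kappa_0^2/4$.
\end{pf}

For any function $p$ and constant $\kappa$, put $g=p^2-\kappa^2$, $q^\pm=g\pm p_x$ and $\es(q)=q_x^2+2q^3$. Direct computation gives Miura's identity and two formulas for the densities:
\begin{gather}
q^\pm_t+q^\pm_{xxx}-6q^\pm q^\pm_x=(2p\pm\partial_x)(p_t+p_{xxx}-6gp_x),\label{miura}\\
(q^\pm)^2=g^2+p_x^2\pm2gp_x,\label{dens0}\\
\es(q^\pm)=p_{xx}^2+(4p^2+6g)p_x^2+2g^3\pm\big((2pp_x^2)_x+6g^2p_x\big).\label{dens1}
\end{gather}
Take $p=-\psi_x/\psi$. The operator $2p-\partial_x$ is injective on bounded functions. Thus along Schwartz solutions
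\begin{equation}\label{peq}
p_t+(p_{xx}-2p^3+6\kappa^2p)_x=0,
\end{equation}
and the Darboux transform $\tilde q=g+p_x$ is again a Schwartz solution of KdV. Commuting the factors in $L_q+\kappa^2=(-\partial_x+p)(\partial_x+p)$ shows that $L_{\tilde q}\ge\lambda_2(q)$; see \cite{DT}.

Near a soliton these objects are smooth functions of $q$. Let $\ts_y=\tanh(\kappa_0(\cdot-y))$ and $p=\kappa\ts_y+s$. Then
\begin{equation}\label{chart}
q=-\kappa(\kappa+\kappa_0)(1-\ts_y^2)+2\kappa\ts_ys+s^2-s_x .
\end{equation}
For $j=0,1$ the operator $2\kappa_0\ts_y-\partial_x:H^{j+1}\to H^j$ is injective, and its range is the $L^2$ orthogonal complement of $1-\ts_y^2$. By the inverse function theorem, \eqref{chart} is a diffeomorphism from a neighborhood of $(\kappa_0,0)$ in $\R\times H^{j+1}$ onto a neighborhood of $S_y$ in $H^j$, with bounds independent of $y$. The function $\exp(-\int p)$ is a positive eigenfunction, so $\kappa$ and $p$ are the ones defined above.

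\section{Exit from a neighborhood of the deterministic soliton}

Consider the control problem
\begin{equation}\label{control}
\partial_tu+\partial_x^3u+\partial_x(u^2)=f,\qquad u(0)=\varphi .
\end{equation}
By \cite[Theorem 2.1]{dBG}, for $\Phi=\Phi_n$ the solutions of \eqref{skdv} satisfy a large deviation principle in $C([0,T];H^1)$ with speed $\epsilon^2$. The rate of the solution of \eqref{control} is $\frac12\int_0^T\|\Phi_n^{-1}f\|_2^2dt$.

Call $\frac12\int_0^T\|f\|_{H^1}^2dt$ the \emph{cost} of $f$. The rate is at least the cost, and it tends to the cost as $n\to\infty$ when $f\in C_c^\infty$. Such controls are dense, the solution is continuous in $f$, and exit by time $T$ is a closed event. Therefore
\begin{equation}\label{var}
V(T)\le\mathcal I_\alpha(T)\le V^\circ(T),
\end{equation}
where $V(T)$ is the infimum of the costs of the controls that cause exit by time $T$, and $V^\circ(T)$ is the infimum over those for which $u(T)$ lies outside the closure of the neighborhood. The same holds for $\tilde{\mathcal I}_\alpha$. Set $b_0=2/(9\sqrt{c_0})$.

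\begin{thrm}\label{ld1}
$\displaystyle\lim_{T\to\infty}T^3\,\tilde{\mathcal I}_\alpha(T)=\frac{3\ell_\alpha^2}{2b_0^2\|\varphi\|^2_{H^{-1}}}$.
\end{thrm}

The difference $\dot\X-\cs$ is of first order in $w$, which is too large for our purposes. We replace $\X$ by a nonlinear and truncated analogue of the phase of Pego and Weinstein \cite{PW}. Let $\chi=\chi_0(\cdot/T)$, where $\chi_0\in C_c^\infty$ is even and equal to $1$ on $[-3c_0,3c_0]$, and define
$$\mathcal P(q)=-\frac1{2\kappa}\int\chi p .$$

\begin{lmm}\label{pos}
Fix $K$. If $T$ is large, $\|w\|_{H^1}\le KT^{-1/2}$ and $|\X|\le2c_0T$, then
\begin{align*}
\mathcal P&=\X-c_0^{-1}(\chi\ts_\X,w)+O(T^{-1/2}),&\dot{\mathcal P}&=\cs+O(T^{-2}),\\
D\mathcal P\,\phi&=-c_0^{-1}(\chi\ts_\X,\phi)+O(\|\phi\|_2),&D^2\mathcal P[\phi,\phi]&=O(T^{1/2}\|\phi\|_2^2).
\end{align*}
\end{lmm}

\begin{pf}
Use \eqref{chart} with $y$ frozen at the value of $\X$. Then $|\kappa-\kappa_0|+\|s\|_{H^1}\le CT^{-1/2}$. Multiplying \eqref{chart} by $\chi\ts_y$ and integrating gives
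\begin{gather*}
\mathcal P=-\frac12\int\chi\ts_y-\frac{(\chi\ts_y,q)+B}{\cs},\\
B=\int\chi\Big[(1-\ts_y^2)\big(2\kappa s+\kappa(\kappa+\kappa_0)\ts_y\big)-\ts_ys^2\Big]-\int(\chi\ts_y)_xs .
\end{gather*}
Up to errors exponentially small in $T$, we have $\int\chi\ts_y=-2y$ and $\int\chi\ts_y(1-\ts_y^2)=0$. So $B=O(T^{-1/2})$, and $(\chi\ts_y,q)$ equals $(\chi\ts_y,w)=O(1)$ up to such an error. The first two derivatives of $B$ and $\cs$ with respect to $q\in L^2$ are bounded uniformly in $T$, and $\|\chi\ts_y\|_2\le CT^{1/2}$. This proves three of the estimates. By \eqref{peq},
$$\dot{\mathcal P}=-\frac1{2\kappa}\int\big(\chi'''p+\chi'(6\kappa^2p-2p^3)\big).$$
On the support of $\chi'$ we have $p=\kappa\sgn x+s$, again up to an exponentially small error, and so $6\kappa^2p-2p^3=4\kappa^3\sgn x+O(s^2)$. Hence $\dot{\mathcal P}=4\kappa^2+O(T^{-2})$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ld1}]
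Let $f$ have cost $O(T^{-3})$. Then $\int_0^T\|f\|_{H^1}=O(1/T)$, so $\|w\|_{H^1}=O(1/T)$ by \eqref{lyapf}. Also $x'(t)=c_0+O(T^{-1}+\|f\|_2)$. Lemma \ref{pos} gives $x(t)=\int_0^t\cs+O(T^{-1/2})$, and Lemma \ref{gs} gives
$$\frac{d\cs}{dt}=\frac43(\psi^2,f)=b_0\big(\varphi(\cdot-x(t)),f\big)+O(\|f\|_2/T).$$
Consequently, on $[0,T]$,
\begin{equation}\label{shift}
x(t)-c_0t=b_0\int_0^t(t-s)\big(\varphi(\cdot-x(s)),f(s)\big)ds+O(T^{-1/2}).
\end{equation}
Exit at time $t$ requires $|x(t)-c_0t|\ge\ell_\alpha-o(1)$. By Cauchy-Schwarz the main term in \eqref{shift} is at most $b_0\|\varphi\|_{H^{-1}}(T^3/3)^{1/2}\|f\|_{L^2H^1}$ in modulus. This is the required lower bound on $V(T)$.

For the upper bound take
$$f(s)=aT^{-3}(T-s)(I-\Delta)^{-1}\varphi(\cdot-y(s)),$$
where $y(s)=x(j)+c_0(s-j)$ for $j\le s<j+1$, $j\in\mathbb N$. This defines $f$ step by step. Its cost is $a^2\|\varphi\|_{H^{-1}}^2/(6T^3)$, and $y(s)-x(s)=O(1/T)$. By \eqref{shift}, $x(T)-c_0T\to ab_0\|\varphi\|^2_{H^{-1}}/3$. Choose $a$ so that this limit is slightly larger than $\ell_\alpha$.
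\end{pf}

The same functional describes the typical paths. Put
\begin{gather*}
\mathcal M(t)=\epsilon\int_0^t\big(\varphi(\cdot-x(s)),dW(s)\big),\\
Y_1(t)=b_0\int_0^t\mathcal M(s)ds,\qquad Y_2(t)=\frac{2\epsilon}{3c_0}\int_0^t\big(\mathbf 1_{[c_0s,c_0t]},dW(s)\big).
\end{gather*}

\begin{thrm}\label{phase}
{\rm(i)} For every $A>0$, as $\delta\to0$ and uniformly in $\Phi$,
$$\sup_{t\le A/\delta}\big\|u(t)-\varphi\big(\cdot-c_0t-Y_1(t)-Y_2(t)\big)\big\|_{H^1}\to0\quad\text{in probability},$$
and $\limsup\Pb(\delta\tilde\tau_\alpha\le A)\le CA/\ell_\alpha$.

{\rm(ii)} For fixed $\Phi$, \eqref{res2} holds with $\Xi=b_0\int_0^\infty(\varphi(\cdot-c_0s),dW(s))$. This centered Gaussian variable has finite, nonzero variance.

{\rm(iii)} Let $\Phi f=\vartheta(\epsilon^{2/3}\cdot)(\mathsf k*f)$, where $\vartheta>0$ and $\mathsf k\ne0$ are Schwartz functions. Then $\epsilon^{2/3}\tilde\tau_\alpha$ converges in law to the exit time from $(-\ell_\alpha,\ell_\alpha)$ of
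$$Z(t)=b_0\|\mathsf k*\varphi\|_2\int_0^t(t-s)\vartheta(c_0s)\,d\beta(s),$$
where $\beta$ is a Brownian motion.
\end{thrm}

\begin{pf}
(i) Let $T=A/\delta$. Let $\sigma$ be the minimum of $T$ and the first time when $\|w\|_{H^1}\ge K\delta^{1/2}$ or $|x(t)-c_0t|\ge\delta^{-2/3}$. Up to $\sigma$, the process $x(t)-c_0t$ has drift $O(\delta^{1/2})$ and bracket $O(\delta)$. With \eqref{lyap} this gives $\Pb(\sigma<T)\le CA/K^2+o(1)$, so we may work on $[0,\sigma]$. Below, $o(1)$ means convergence to $0$ in probability, uniformly on that interval.

By Lemma \ref{gs}, $\cs-c_0-b_0\mathcal M$ has drift $O(G(x(t)))$, and its bracket grows at rate $O(\delta G(x(t)))$. By Lemma \ref{outrun} its supremum has expectation $O(\delta^{3/2})$. Hence $\int_0^t\cs=c_0t+Y_1(t)+o(1)$.

Let $\zeta_t=\chi\sgn(\cdot-c_0t)$. Then $\|\chi\ts_{x(t)}-\zeta_t\|_2\le C\delta^{-1/3}$, and Lemmas \ref{ito} and \ref{pos} yield
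\begin{equation}\label{ph1}
x(t)-c_0t-Y_1(t)=\frac1{c_0}\Big[(\zeta_t,w(t))-\int_0^t(\zeta_s,dN(s))\Big]+o(1).
\end{equation}
We claim that $w(t)$ may be replaced here by $N(t)$. For $\zeta\in C_c^\infty$ put $\zeta^\delta=\zeta(\delta\cdot)$ and $z=q-S_{c_0t}$. Then
$$(\zeta^\delta,z(t)-N(t))=\int_0^t\Big[(\partial_x^3\zeta^\delta,z)-3(\partial_x\zeta^\delta,q^2-S_{c_0s}^2)\Big]ds .$$
The integrand is $O(\delta^{4/3})$, and $(\zeta^\delta,z-w)=O(\delta^{1/3})$. So $(\zeta^\delta,w-N)=o(1)$. Moreover $\delta^{-1/2}\sup_t\|w-N\|_2$ is bounded in probability. By a finite net argument, the convergence is therefore uniform for $\zeta$ in a compact subset of $L^2$. The functions $\zeta_t(\cdot/\delta)$ lie in a fixed such set, which proves the claim.

Since $\zeta_t-\zeta_s=-2\cdot\mathbf 1_{[c_0s,c_0t]}$ and $N=-\epsilon W/3$, the right side of \eqref{ph1} is $Y_2(t)+o(1)$. This is the first assertion. Next,
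\begin{equation}\label{Y2}
\tfrac{3c_0}2Y_2(t)=\epsilon\int_0^t(\mathbf 1_{[c_0s,c_0T]},dW(s))-\epsilon(\mathbf 1_{[c_0t,c_0T]},W(t)).
\end{equation}
Doob's inequality and Lemma \ref{outrun} give $\E\sup_{t\le\sigma}(|Y_1|+|Y_2|)\le CT\delta=CA$, and the second assertion follows.

In cases (ii) and (iii), the contractions $\zeta\mapsto\delta^{-1/2}\epsilon\Phi^*\zeta^\delta$ of $L^2$ tend strongly to $0$. In (ii) this is because $\Phi$ is compact and $\delta^{1/2}\zeta^\delta\rightharpoonup0$. In (iii) it is because $\delta\asymp\epsilon^{2/3}$ while $\Phi$ stays bounded in operator norm. So the bracket of the first term in \eqref{Y2} tends to $0$, and the finite net argument applies to the second term. Thus $Y_2=o(1)$ in both cases.

(ii) The variance of $\Xi$ is $b_0^2c_0^{-1}\sum_i\int_0^\infty(\varphi*\Phi e_i)^2$, which is finite by Young's inequality. If it were zero, each real analytic function $\varphi*\Phi e_i$ would vanish identically. As the Fourier transform of $\varphi$ has no zeros, we would have $\Phi=0$.

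Consider the bracket of $\epsilon^{-1}\mathcal M(t)-\int_0^t(\varphi(\cdot-c_0s),dW)$. The contribution of a fixed interval $[0,s_0]$ tends to $0$. The remainder is small for large $s_0$, by Lemma \ref{outrun} with $\sigma'=s_0\wedge\sigma$. Hence $Y_1(t/\epsilon)\to t\,\Xi$ in probability, locally uniformly in $t$, and (i) gives \eqref{res2}.

(iii) The bracket of $\epsilon^{-2/3}\mathcal M(\epsilon^{-2/3}t)$ converges to $\|\mathsf k*\varphi\|_2^2\int_0^t\vartheta(c_0s)^2ds$. By the martingale central limit theorem, $Y_1(\epsilon^{-2/3}\cdot)$ converges in law to $Z$. The exit time of $Z$ is finite, since $Z(t)/t$ has a nondegenerate Gaussian limit. Bulinskaya's lemma \cite[Chapter 1]{AW} states that a $C^1$ process whose one-point densities are locally bounded is almost surely not tangent to a given level. It applies to $Z$ on $t>0$, so the exit time is almost surely continuous at $Z$ as a function of the path.
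\end{pf}

Thus a fixed noise changes the velocity by about $\epsilon\Xi$ while the soliton is near the origin. After that the phase drifts linearly.

\section{Early exit from a neighborhood of the modulated soliton}

Let $p_0=\kappa_0\tanh(\kappa_0x)$ and
\begin{equation}\label{mu}
\mu=\inf\left\{\frac{\|2p_0s+s_x\|_{H^1}^2}{\|2p_0s-s_x\|_{H^1}^2}:\ s\in H^2\setminus\{0\},\ (2p_0s-s_x,\varphi')=0\right\}.
\end{equation}

\begin{thrm}\label{ld2}
We have $0<\mu\le1$, and $T\alpha^{-2}\mathcal I_\alpha(T)\to\mu/2$ as $(\alpha,T)\to(0,\infty)$.
\end{thrm}

\begin{pf}
In this proof $\|\cdot\|$ is the $H^1$ norm and adjoints are taken in $H^1$.

{\it The energy of the radiation.} Let $\tilde u=-3\tilde q$, and let $\mathcal T$ be the differential of $u\mapsto\tilde u$ at $\varphi$. By \eqref{chart}, $\mathcal T$ sends $2p_0s-s_x$ to $2p_0s+s_x$, and the former functions fill $\varphi^\perp$. Integration by parts gives
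$$\|2p_0s+s_x\|^2-\|2p_0s-s_x\|^2=\int\big(4(p_0'''-p_0')s^2-12p_0's_x^2\big).$$
So $\mathcal K=\mathcal T^*\mathcal T-I$ is compact. The kernel of $\mathcal T$ in $\varphi^\perp$ is spanned by $\varphi'$. Hence $\mathcal T$ is bounded below on $\{\varphi,\varphi'\}^\perp$. The best constant is $\sqrt\mu$, and compactness of $\mathcal K$ also gives $\mu\le1$.

Put $\tilde\Lambda=\Lambda(\tilde u)$, which is nonnegative near the solitons. By \eqref{dens0} and \eqref{dens1}, it differs from $\Lambda(u)$ by a function of $\kappa$, so it is conserved. Consider a solution with force $f$ on an interval $J\subset[0,T]$ on which $\|w\|=O(\alpha)$ and $\int_J\|f\|=O(\alpha)$. We translate $\mathcal T$ and $\mathcal K$ to the position $x(t)$. Since $\tilde u$ vanishes on solitons and $\eta\perp\varphi(\cdot-x(t))$, Taylor's formula gives
$$\tilde u=\mathcal T\eta+O(\alpha^2),\qquad\cs=c(t)+O(\alpha^2),\qquad\tilde\Lambda=\|\mathcal T\eta\|^2+O(\alpha^3).$$
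With $\varrho=\|\mathcal K\eta\|+\alpha^2$ we obtain
\begin{equation}\label{rad}
\tilde\Lambda=\|\eta\|^2+O(\alpha\varrho),\qquad\frac{d\tilde\Lambda}{dt}=2(\eta,f)_{H^1}+O(\varrho\|f\|).
\end{equation}
Let $\zeta=\tanh(\kappa_0(\cdot-x(t))/2)$. Since $\zeta'''\le\frac{c_0}4\zeta'$,
\begin{align*}
\frac d{dt}\int\zeta\tilde q^2&=\int\big(-3\zeta'\tilde q_x^2+(\zeta'''-\dot\X\zeta'-4\tilde q\zeta')\tilde q^2\big)+O(\alpha\|f\|)\\
&\le-\frac{c_0}2\int\zeta'\tilde q^2+C\alpha\|f\| .
\end{align*}
Thus $\int_J\int\zeta'\tilde q^2=O(\alpha^2)$. Up to $O(\alpha^2)$, $\mathcal K\eta$ is the image of $\tilde q$ under a compact operator. So for each $\gamma>0$,
$$\varrho\le\gamma\|\tilde q\|+C_\gamma\Big(\int\zeta'\tilde q^2\Big)^{1/2}+C\alpha^2 .$$
It follows that
\begin{equation}\label{rho}
\int_J\varrho\,dt=o(\alpha T).
\end{equation}

{\it Lower bound on $V(T)$.} Let $f$ cause exit by time $T$. We may assume that its cost is at most $\alpha^2/(2T)$. Then $\Theta=\int_0^T\|f\|\le\alpha$, and $\|w\|=O(\alpha)$ by \eqref{lyapf}. By \eqref{rad},
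$$\frac{d\tilde\Lambda}{dt}\le\big(2\tilde\Lambda^{1/2}+C\sqrt{\alpha\varrho}\,\big)\|f\| .$$
By \eqref{rho} and Cauchy-Schwarz, the second term has integral $o(\alpha^2)$. Hence $\tilde\Lambda^{1/2}\le\Theta+o(\alpha)$ on $[0,T]$. If $\|\eta\|$ reaches $\alpha$, this gives $\Theta\ge\sqrt\mu\,\alpha-o(\alpha)$. If $|c(t)-c_0|$ reaches $\alpha$, then $\Theta\ge\alpha-o(\alpha)$, because $|d\cs/dt|\le\frac43\|f\|_\infty\le\|f\|$. In both cases the cost is at least $\Theta^2/(2T)\ge(\mu-o(1))\alpha^2/(2T)$.

{\it Upper bound on $V^\circ(T)$.} Fix $\theta\in(0,1)$. Choose $\eta_*\perp\varphi,\varphi'$ with $\|\eta_*\|=(1+\theta)\alpha$ and $\|\mathcal T\eta_*\|^2\le(\mu+\theta)\|\eta_*\|^2$. We solve the equation backward from $u(T)=\varphi+\eta_*$.

On $[\theta T,T]$ use the feedback $f=\eta/t$. By \eqref{lyapf} and Gronwall's lemma, $\|w\|\le C_\theta\alpha$. By \eqref{rad}, $d\tilde\Lambda/dt=2t^{-1}(\tilde\Lambda+O(\alpha\varrho))$, and \eqref{rho} gives
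$$\tilde\Lambda(t)=(t/T)^2\tilde\Lambda(T)+o(\alpha^2).$$
So the cost on this interval is at most $\big((\mu+\theta)(1+\theta)^2+o(1)\big)\alpha^2/(2T)$. Also $d\cs/dt=\frac4{3t}(\psi^2,\eta)=O(\alpha^2/t)$. Hence eventually $\|w(\theta T)\|\le C\theta\alpha$, with $C$ independent of $\theta$.

On $(0,\theta T]$ use $f=2v/t$, where $v=u-\varphi(\cdot-\X)$. Since $D\mathbf L(u)v=2\mathbf L+O(\|v\|^3)\ge\mathbf L$, the function $\mathbf L/t^2$ is nondecreasing. Therefore $\|f\|\le C\alpha/T$, and this interval costs at most $C\theta\alpha^2/T$. The solution extends to $t=0$, where $\mathbf L=0$. After a translation in space it solves \eqref{control}. Let $\theta\to0$ and apply \eqref{var}.
\end{pf}

The exit paths of \cite{dBG} change the velocity and emit nothing. The asymptotically optimal paths above keep the velocity and build up radiation, which meets the soliton at the final time.

\section{Persistence in the uniform norm and the typical exit time}

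\begin{thrm}\label{unif}
For every $A>0$, as $\delta\to0$ and uniformly in $\Phi$,
$$\sup_{t\le A\delta^{-2}}\ \inf_{y\in\R}\|u(t)-\varphi(\cdot-y)\|_\infty\to0\quad\text{in probability.}$$
\end{thrm}

\begin{thrm}\label{main}
As $\delta\to0$ and uniformly in $\Phi$, we have $\delta^2\,\E\tau_\alpha\to\alpha^2$, and $\sup_{t\le\tau_\alpha}|c(t)-c_0|\to0$ in probability. If $\Phi$ is fixed, or if $\|\Phi\|_{\mathcal L^{0,1}}/\|\Phi\|_{\mathcal L_2^{0,1}}\to0$, then
$$\delta^2\tau_\alpha\to\alpha^2\quad\text{in $L^m(\Omega)$ for every $m<\infty$.}$$
\end{thrm}

The proof of Theorem \ref{unif} has three parts. If $L_q$ has no second eigenvalue away from $0$, the radiation is small in $L^\infty$ at most times. The noise does not create such an eigenvalue. Finally, smallness at most times makes the radiation follow the rays of the Airy equation, and this excludes focusing at the remaining times.

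We begin with the deterministic statements. Consider the open set
$$\mathcal B(M,\nu)=\{q\in H^1:\ \|q\|_{H^1}<M,\ |\kappa-\kappa_0|<\nu,\ \lambda_2>-\nu^2\}.$$
Let $q\in\mathcal B(M,\nu)$ be a Schwartz function, with $\nu$ small, and put $k=2\nu$. Until the end of Lemma \ref{coer}, constants depend on $M$ but not on $\nu$.

Since $\int gp_x=-\frac43\kappa^3$, \eqref{dens0} bounds $g$ and $p_x$ in $L^2$. Then $p_{xx}=2pp_x-q_x$ is bounded in $L^2$, and $\tilde q$ is bounded in $H^1$. As $L_{\tilde q}\ge-k^2/4$, the solution of $(L_{\tilde q}+k^2)f=0$ that behaves like $e^{kx}$ at $-\infty$ is positive. Its logarithmic derivative is $k+r$, where $r$ is a Schwartz function and
\begin{equation}\label{gard}
\tilde q=r_x+2kr+r^2 .
\end{equation}
We claim that
\begin{equation}\label{rbd}
k\|r\|_2+\|r\|_4+\|r\|_\infty+\|r_x\|_{H^1}\le C,\qquad\ds(q)\le C\big(\|r\|_\infty^{1/3}+\nu\big).
\end{equation}

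Indeed, $\|(\partial_x-k-r)f\|_2^2=((L_{\tilde q}+k^2)f,f)\ge\frac34k^2\|f\|_2^2$ for $f\in H^1$. By duality, $(\partial_x+k+r)^{-1}$ has norm at most $2/k$ on $L^2$. Its kernel $\mathbf 1_{y<x}\exp(-\int_y^x(k+r))$ dominates that of $(\partial_x+2k+r)^{-1}$, which maps $\tilde q$ to $r$. This bounds $k\|r\|_2$. The identity $\int\tilde q^2=\int\big(r_x^2+(2kr+r^2)^2\big)$ then bounds $\|r_x\|_2$ and $\|r\|_4$, hence $\|r\|_\infty$. Differentiating \eqref{gard} bounds $\|r_{xx}\|_2$.

By interpolation, $\varepsilon:=\|\tilde q\|_\infty\le C\|r\|_\infty^{1/3}$. To bound $\ds(q)$ we may assume that $\varepsilon$ is small. We have $p_x=\kappa^2-p^2+\tilde q$, and $p(y)=0$ for some $y$. By comparison, $p$ lies between the two functions $\kappa_\pm\tanh(\kappa_\pm(\cdot-y))$, where $\kappa_\pm^2=\kappa^2\pm\varepsilon$. Since $q=2g-\tilde q$, we get $\ds(q)\le C(\varepsilon+\nu)$. This proves \eqref{rbd}.

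If a Schwartz solution of KdV has the form \eqref{gard} for some $k>0$, then \eqref{miura} shows that $r$ solves Gardner's equation $r_t+(r_{xx}-U'(r))_x=0$, with $U(r)=\frac12r^4+2kr^3$. This equation has the conservation laws $\partial_t\rho_i+\partial_x^3\rho_i=\partial_xj_i$, where
\begin{equation}\label{cons}
\begin{aligned}
\rho_1&=r^2,& j_1&=3r_x^2+3r^4+8kr^3,\\
\rho_2&=r_x^2+2U(r),\qquad& j_2&=3r_{xx}^2+4U''(r)r_x^2+U'(r)^2 .
\end{aligned}
\end{equation}

\begin{lmm}\label{mor}
Given $M,\gamma>0$, there are $\nu,T_1>0$ such that every unforced solution with $q(0)\in\mathcal B(M,\nu)$ satisfies $\int_0^{T_1}\ds(q(t))dt\le\gamma T_1$.
\end{lmm}

\begin{pf}
By density we may take Schwartz data. The solution stays in $\mathcal B(M',\nu)$ with $M'$ depending only on $M$, so \eqref{rbd} holds at all times. Let $R=k^{-1/2}$, $\omega_z=\sech((\cdot-z)/R)$ and $\av f=\int\omega_zf$. Let $a$ be the odd function with $a'(x-y)=\int\omega_z(x)\omega_z(y)dz$, and set
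$$I=\iint a(x-y)\rho_1(x)\rho_2(y)\,dx\,dy .$$
Then $|I|\le CR^2k^{-2}$. In $dI/dt$ the two terms containing $a'''$ cancel, so
$$\frac{dI}{dt}=\int\big(\av{\rho_1}\av{j_2}-\av{j_1}\av{\rho_2}\big)dz .$$
Put $\rho=r_x^2+r^4$ and $v=r^3-r_{xx}$. Since $r$ is bounded, we have pointwise
$$j_2=3v^2+6r^2r_x^2+r^6+\tfrac32(r^4)_{xx}+O(k\rho),\qquad rv=\rho-\tfrac12(r^2)_{xx}.$$
Also $|\omega_z''|\le R^{-2}\omega_z$ and $\av1\le CR$. Cauchy-Schwarz gives
$$\av{r^2}\av{v^2}\ge\av{rv}^2\ge\av\rho^2-CR^{-1}\av\rho .$$
Using $\av{r^3}^2\le\av{r^2}\av{r^4}$, we also get $\av{j_1}\av{\rho_2}\le3\av\rho^2+CkR\av\rho$. Hence
$$\av{\rho_1}\av{j_2}-\av{j_1}\av{\rho_2}\ge\av{r^2}\av{r^6}-Ck^{1/2}\av\rho .$$
Now $\int\av\rho dz\le CR$. Since $r$ is uniformly Lipschitz, $\|r\|_\infty\ge\gamma'$ implies $\int\av{r^2}\av{r^6}dz\ge R/C(\gamma')$. Integrate over $[0,T_1]$ with $T_1=k^{-3}$. The proportion of times at which $\|r\|_\infty\ge\gamma'$ is then at most $C(\gamma')k^{1/2}$. By \eqref{rbd}, it suffices to choose first $\gamma'$ and then $\nu$ small.
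\end{pf}

The next lemma shows that a deviation in $L^\infty$ carries a definite amount of local energy.

\begin{lmm}\label{coer}
Given $M,\gamma>0$, there is $\nu>0$ with the following property. Let $q\in\mathcal B(M,\nu)$ satisfy $\ds(q)>\gamma$ and $\|q-S_y\|_\infty<\kappa_0^2/8$. Let $\chi_j\ge0$ be finitely many smooth functions with $\max_j\chi_j\equiv1$ and $|\chi_j'|\le\nu$. Then
$$\max_j\Big[\int\chi_j\es(q)-\chi_j(y)\int\es(S)\Big]\ge\nu .$$
\end{lmm}

\begin{pf}
The hypotheses on $q$ are open, so we may assume that $q$ is a Schwartz function. Let $\chi$ be one of the $\chi_j$. By \eqref{dens1},
$$\es(q)=\es(\tilde q)-\partial_x\big(4pp_x^2+12\,\Pi(p)\big),\qquad\Pi'(p)=(p^2-\kappa^2)^2 .$$
By Lemma \ref{gs}, $|\Pi(p)-\Pi(\kappa\sgn(x-y))|\le Cg^2$ for $|x-y|\ge C$, so this difference is bounded in $L^1$. Moreover $12(\Pi(\kappa)-\Pi(-\kappa))=\frac{64}5\kappa^5=-\int\es(S)+O(\nu)$. Integrating by parts,
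$$\int\chi\es(q)=\int\chi\es(\tilde q)+\chi(y)\int\es(S)+O(\nu).$$
Apply \eqref{dens1} again, with $(k+r,k)$ in place of $(p,\kappa)$. Now $g=r^2+2kr\ge-k^2$, and by \eqref{rbd} the last term is the derivative of a function bounded in $L^1$. Therefore
$$\int\chi\es(\tilde q)\ge\int\chi r_{xx}^2-C\nu .$$
Let $|r|$ attain its maximum at $x_*$. By \eqref{rbd}, $|r(x_*)|\ge\gamma'$ for small $\nu$, where $\gamma'>0$ depends only on $M$ and $\gamma$. The $L^4$ bound shows that $|r|$ falls to $\gamma'/2$ within a distance $\ell=C\gamma'^{-4}$ of $x_*$. Since $r_x(x_*)=0$, Taylor's formula gives $\int_{|x-x_*|\le\ell}r_{xx}^2\ge\gamma'^2/(4\ell^3)$. Choose $j$ with $\chi_j(x_*)=1$. For small $\nu$ we have $\chi_j\ge1/2$ on this interval, and the lemma follows.
\end{pf}

We return to the stochastic equation. Fix $A$ and a large $M$, and put $h=\delta^2$. Let $\sigma$ be the minimum of $A/h$ and the first time when $\ds(q)\ge\gamma_0$ or $\|q\|_{H^1}\ge M$. On $\mathcal U$ the function $u$ is bounded. Hence $\|u\|_{H^1}^2\le\Lambda(u)+C\|u\|_2^2$, and the right side has drift at most $Ch$. It follows that
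\begin{equation}\label{apriori}
\Pb\big(\|q(\sigma)\|_{H^1}\ge M\big)\le C(1+A)/M^2 .
\end{equation}
From now on constants may depend on $A$ and $M$. We call a process $\mathcal R$ \emph{negligible} if $h\,\E\int_0^\sigma|\mathcal R(t)|dt\to0$ as $h\to0$, uniformly in $\Phi$.

\begin{prpstn}\label{avg}
For each $\nu>0$, the probability that $q(t)\in\mathcal B(M+1,\nu)$ for all $t\le\sigma$ tends to $1$. The process $\|w\|_\infty$ is negligible.
\end{prpstn}

\begin{pf}
Let $T=A/h$ and $\zeta=\tanh((\cdot-z)/T^{1/5})-\tanh((\cdot-z)/T)$. Then
$$d(q,\zeta)=\big[(q,\zeta''')-3(q^2,\zeta')\big]dt+(\zeta,dN).$$
We have $\|\zeta\|_2+T\|\zeta'''\|_2\le CT^{1/2}$ and $\zeta'\ge T^{-1/5}\sech^2((\cdot-z)/T^{1/5})-T^{-1}$. Taking expectations gives
\begin{equation}\label{loc}
\sup_z\ \E\int_0^\sigma\int_{|x-z|\le1}q^2\,dx\,dt\le CT^{7/10}.
\end{equation}
Assume $\nu<\kappa_0/2$. Choose $0\le\Psi\in C_c^\infty((-\infty,-\nu^2/4))$ that vanishes at $-\kappa_0^2$ and equals $1$ at $-\nu^2$ and at $-(\kappa_0\pm\nu)^2$. The conserved functional $\mathcal N=\tr\Psi(L_q)$ vanishes at time $0$. It is at least $1$ when $q$ first leaves $\mathcal B(M+1,\nu)$, if that happens by time $\sigma$.

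Let $\mathsf n=\sum\psi_j^2$, the sum running over the normalized eigenfunctions with eigenvalue $-\kappa_j^2\le-\nu^2/4$. Their number is bounded, by the Lieb-Thirring inequality $\sum\kappa_j^3\le\frac3{16}\|q\|_2^2$. From $\psi_j=-(2\kappa_j)^{-1}e^{-\kappa_j|\cdot|}*(q\psi_j)$ and Cauchy-Schwarz we get $\mathsf n\le Ce^{-\nu|\cdot|}*q^2$. By \eqref{loc},
$$\E\int_0^\sigma(\mathsf n,F)dt\le ChT^{7/10}\to0 .$$
The functional $\mathcal N$ is smooth, since a Riesz projection reduces it locally to a function of a finite symmetric matrix. With $E_\lambda$ the spectral resolution of $L_q$, the usual perturbation formulas are
\begin{gather*}
D\mathcal N\phi=\sum_j\Psi'(-\kappa_j^2)(\psi_j^2,\phi),\\
D^2\mathcal N[\phi,\phi]=\iint\frac{\Psi'(\lambda)-\Psi'(\lambda')}{\lambda-\lambda'}\tr(\phi\,dE_\lambda\,\phi\,dE_{\lambda'}).
\end{gather*}
The quotient is bounded, and it vanishes unless $\lambda$ or $\lambda'$ lies in the support of $\Psi$. So the drift of $\mathcal N$ and the growth rate of its bracket are $O((\mathsf n,F))$. Hence $\E\sup_{t\le\sigma}\mathcal N\to0$, which proves the first assertion.

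Given $\gamma$, take $\nu$ and $T_1$ from Lemma \ref{mor} with $M+1$ in place of $M$. Let $\sigma'$ be the minimum of $\sigma$ and the exit time from $\mathcal B(M+1,\nu)$. On the event $jT_1<\sigma'$, let $\bar q$ be the unforced solution on $[jT_1,(j+1)T_1]$ that starts from $q(jT_1)$. As in Lemma \ref{ito}, $z=q-\bar q$ satisfies
$$d\|z\|_2^2=\Big(6\int\bar q_xz^2+\|F\|_1\Big)dt+2(z,dN).$$
The integral of $\|\bar q_x\|_\infty$ over the interval is bounded by a deterministic constant. An integrating factor therefore gives $\E[\mathbf 1_{t<\sigma'}\|z(t)\|_2^2]\le C(T_1)h$. Since $z$ is bounded in $H^1$, we get $\E[\mathbf 1_{t<\sigma'}\|z(t)\|_\infty]\le C(T_1)h^{1/4}$. Summing Lemma \ref{mor} over $j$ yields $h\,\E\int_0^{\sigma'}\ds(q)dt\le A\gamma+o(1)$. As $\Pb(\sigma'<\sigma)\to0$ and $\gamma$ is arbitrary, \eqref{wbd} completes the proof.
\end{pf}

We now follow the radiation in phase space, in the slow variables $s=ht$ and $X=hx$. The wave packet transform
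$$\mathcal Vf(x,\xi)=(2\pi)^{-1/2}(h/\pi)^{1/4}\int f(y)e^{-h(y-x)^2/2-i\xi y}dy$$
is an isometry from $L^2(\R)$ into $L^2(\R^2)$. For a real symbol $a(s,X,\xi)$ set, at time $t$,
$$\Q_a(f_1,f_2)={\rm Re}\iint a(ht,hx,\xi)\,\mathcal Vf_1\,\overline{\mathcal Vf_2}\,dx\,d\xi,\qquad\Q_a(f)=\Q_a(f,f).$$
One has $\Q_{\xi^2}(f)=\|f_x\|_2^2+\frac h2\|f\|_2^2$. Let $\chi(X)$ and $m(\xi)$ be bounded and Lipschitz, with $\chi$ real and $m(D)$ preserving real functions. By Plancherel's theorem, $\mathcal V\chi(h\cdot)-\chi(hx)\mathcal V$ and $\mathcal Vm(D)-m(\xi)\mathcal V$ have norm $O(\sqrt h)$. So
\begin{equation}\label{wick}
\int\chi(hx)\,m(D)f_1\;m(D)f_2\,dx=\Q_{\chi|m|^2}(f_1,f_2)+O(\sqrt h\,\|f_1\|_2\|f_2\|_2).
\end{equation}

We use the Gardner transform a second time, now for $q$ itself and with $k$ large. If $k^2\ge2\|q\|_\infty$, a contraction argument solves $q=r_x+2kr+r^2$ with $\|r\|_\infty\le k/2$, and $r$ depends smoothly on $q$. Let $\mathsf R=(\partial_x+2k)^{-1}$ and $\mathsf J=(\partial_x+k)^{-1}$. When $|v|\le k$, the kernel of $(\partial_x+2k+v)^{-1}$ is dominated by that of $\mathsf J$. In particular $\|r\|_{H^1}\le\|q\|_{H^1}/k$.

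\begin{prpstn}\label{transport}
Let $a$ be smooth, $1$-periodic in $X$, and even and compactly supported in $\xi$. Then the process
$$\mathcal R_a(t)=\Q_a(w(t))-\int_0^t\Big[h\,\Q_{(\partial_s-3\xi^2\partial_X)a}(w)+\sum_i\Q_a(\phi_i)\Big]dt'-2\int_0^t\Q_a(w,dN)$$
is negligible.
\end{prpstn}

\begin{pf}
Since $w$ is bounded in $H^1$,
$$\E\sup_{t\le\sigma}|\mathcal R_a|\le C\big(\|a\|_\infty+\|\partial_sa\|_\infty+\|\partial_Xa\|_\infty\big).$$
For any $k_0>0$, the functions $(\xi^2+4k^2)^{-1}$ with $k\ge k_0$ span a dense subspace of the even functions in $C_0(\R)$. Indeed, a finite measure on $[0,\infty)$ is determined by its Stieltjes transform on an interval of the negative axis. It is therefore enough to treat
$$a=\chi(s,X)/(\xi^2+4k^2),$$
with $\chi$ smooth and periodic in $X$, and $k\ge3\kappa_0$ large and fixed. We apply Lemma \ref{ito} to $\mathcal F=\int\chi(ht,hx)r^2dx$.

Let $r_S$ be the Gardner transform of $S_{x(t)}$. It decays like $e^{-2\kappa_0|x-x(t)|}$, and so does its derivative. The difference $z=r-r_S$ solves $z_x+(2k+r+r_S)z=w$. Hence $\|z\|_\infty\le C\|w\|_\infty$, and
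\begin{equation}\label{split}
\|r-r_S-\mathsf Rw\|_{H^1}+\|\mathsf Rw\|_{W^{1,\infty}}\le C\|w\|_\infty .
\end{equation}
Applying \eqref{cons} to the traveling wave gives $\int j_1(r_S)=-c_0\|r_S\|_2^2$. From \eqref{cons}, \eqref{wick} and \eqref{split} we obtain
\begin{align*}
\mathcal F&=\chi(ht,hx(t))\|r_S\|_2^2+\Q_a(w)+O(\|w\|_\infty+\sqrt h),\\
h^{-1}\dot{\mathcal F}&=(\chi_s+c_0\chi_X)(ht,hx(t))\|r_S\|_2^2+\Q_{(\partial_s-3\xi^2\partial_X)a}(w)+O(\|w\|_\infty+\sqrt h).
\end{align*}
By \eqref{wbd}, Lemma \ref{ito} and Proposition \ref{avg}, $h\,\E\sup_{t\le\sigma}|x(t)-c_0t|\to0$. So in $\mathcal F(t)-\mathcal F(0)-\int_0^t\dot{\mathcal F}$ the terms containing $\|r_S\|_2^2$ cancel, up to a negligible process.

It remains to identify the noise terms. Put $\mathcal Z=h\|w\|_\infty+G(x(t))+h^2$. By Proposition \ref{avg} and Lemma \ref{outrun}, $\E\int_0^\sigma\mathcal Z\,dt\to0$. The first and second derivatives of $r$ in the direction $\phi_i$ are
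$$r_i=(\partial_x+2k+2r)^{-1}\phi_i=\mathsf R\phi_i-2\mathsf R(rr_i),\qquad r_{ii}=-2(\partial_x+2k+2r)^{-1}r_i^2 .$$
Thus $\sum_ir_i^2\le C\mathsf JF$ and $\sum_i|r_{ii}|\le C\mathsf J^2F$. Since $|r|\le|r_S|+C\|w\|_\infty$,
$$\sum_i\Big(\|r_i-\mathsf R\phi_i\|_2^2+(|r_S|,|r_i|)^2+(|r|,|r_{ii}|)\Big)\le C\mathcal Z .$$
Now $D\mathcal F\phi_i=2\int\chi rr_i$ and $\frac12D^2\mathcal F[\phi_i,\phi_i]=\int\chi(r_i^2+rr_{ii})$. With \eqref{wick} and \eqref{split} this gives
\begin{gather*}
\sum_i|D\mathcal F\phi_i-2\Q_a(w,\phi_i)|^2\le C\mathcal Z,\\
\sum_i\big|\tfrac12D^2\mathcal F[\phi_i,\phi_i]-\Q_a(\phi_i)\big|\le C\big(\mathcal Z+\sqrt{h\mathcal Z}\big).
\end{gather*}
By the inequalities of Doob and Cauchy-Schwarz, the resulting errors are negligible.
\end{pf}

\begin{pf}[Proof of Theorem \ref{unif}]
By \eqref{apriori}, it suffices to show that $\Pb(\sup_{t\le\sigma}\ds(q)\ge\gamma)\to0$ for each $M$ and each $\gamma<\gamma_0$. Let $\nu$ be given by Lemma \ref{coer} for the pair $(2M+1,\gamma/2)$. We shall choose $k$, then $B$, then $\theta$, and finally let $h\to0$.

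{\it A conserved density that detects focusing.} Put $\hat q=2kr$ and
$$\mathcal E(q)=4k^2(q^2-4k^2r^2)=\es(\hat q)+4k^2r^4+4k^2\partial_x\big(2kr^2+\tfrac23r^3\big).$$
For $t\le\sigma$ we have $\|\hat q\|_{H^1}\le2M$ and $\|\hat q-q\|_2=\|r_x+r^2\|_2\le C/k$. Hence $\|\hat q-q\|_\infty\le Ck^{-1/2}$. Also $\int\mathcal E(S)\to\int\es(S)$ as $k\to\infty$. Fix $k$ so large that these two integrals differ by at most $\nu/4$, and that $\hat q$ satisfies the hypotheses of Lemma \ref{coer}, with $y=x(t)$, whenever
\begin{equation}\label{bad}
t\le\sigma,\qquad q(t)\in\mathcal B(M+1,\nu/2),\qquad\ds(q(t))\ge\gamma .
\end{equation}
For small $\theta$, let $\chi^\theta:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ within distance $\theta$ of $\mathbb Z$ and to $0$ beyond distance $2\theta$. For integers $0\le j\le1/\theta$ put $\chi_j=\chi^\theta(\cdot-j\theta)$ and
$$\mathcal H_j(t)=\int\chi_j(hx)\mathcal E(q(t))dx-\chi_j(hx(t))\int\mathcal E(S).$$
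The derivative term in $\mathcal E$ contributes $O(h)$. So for small $h$, Lemma \ref{coer} shows that \eqref{bad} implies
\begin{equation}\label{big}
\max_j\mathcal H_j(t)\ge\nu/2 .
\end{equation}

{\it A bound at most times.} Let $b(\xi)=4k^2\xi^2/(\xi^2+4k^2)$. By \eqref{split} and \eqref{wick}, $\mathcal H_j-\Q_{\chi_jb}(w)$ is negligible. Let $\omega:\R\to[0,1]$ be smooth and even, equal to $1$ for $B^{-1}\le|\xi|\le B$ and supported in $(2B)^{-1}\le|\xi|\le2B$. Since $b(1-\omega)\le B^{-2}(1+4k^2\xi^2)$, we can fix $B$ so that $\Q_{b(1-\omega)}(w)\le\nu/16$ on $[0,\sigma]$.

Let $\theta'=(2+12B^2)\theta$. For integers $0\le l\le A/\theta$ define
$$a_{jl}(s,X,\xi)=\omega(\xi)\,\chi^{\theta'}\big(X-j\theta+3\xi^2(s-l\theta)\big).$$
These symbols are annihilated by $\partial_s-3\xi^2\partial_X$, and $\chi_j\omega\le a_{jl}$ when $|s-l\theta|\le\theta$. On the support of $\omega$ the speed $3\xi^2$ is bounded below, so $\sup_{X,\xi}\int_0^Aa_{jl}\,ds\le C\theta$. Hence
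$$\int_0^{A/h}\sum_i\Q_{a_{jl}}(\phi_i)dt\le C\theta,$$
with $C$ independent of $\theta$ and $h$. By Cauchy-Schwarz, the bracket of $\int_0^{t\wedge\sigma}\Q_{a_{jl}}(w,dN)$ is also at most $C\theta$. Apply the exponential martingale inequality to these $O(\theta^{-2})$ martingales. Outside an event $\Omega_\theta$ of probability at most $C\theta^{-2}\exp(-\theta^{-1/2}/C)$, they all stay below $\theta^{1/4}$. For any sufficiently small $\theta$, Proposition \ref{transport} then gives a negligible process $\mathcal R$ such that, outside $\Omega_\theta$,
$$\max_j\mathcal H_j(t)\le\nu/8+\mathcal R(t),\qquad t\le\sigma .$$

{\it A bound at all times.} Both $q^2$ and $r^2$ obey local conservation laws whose currents are controlled by the $H^1$ norm of $q$. By Lemma \ref{ito}, the drift of $\mathcal H_j$ and the growth rate of its bracket are $O(h)$. Also $\mathcal H_j(0)=O(h)$. By Kolmogorov's criterion there is $s_0>0$, independent of $h$ and $\Phi$, such that with probability at least $1-\theta$ every $\mathcal H_j$ oscillates by at most $\nu/8$ on each subinterval of $[0,\sigma]$ of length at most $s_0/h$.

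With probability tending to $1$, the set $\{t\le\sigma:\mathcal R(t)>\nu/8\}$ has measure less than $s_0/h$. Then every $t\le\sigma$ lies within $s_0/h$ of $0$ or of a time at which $\mathcal R\le\nu/8$. Thus $\max_j\mathcal H_j\le3\nu/8$ on all of $[0,\sigma]$, outside an event of probability at most $\Pb(\Omega_\theta)+\theta+o(1)$. This excludes \eqref{big}, and hence \eqref{bad}. Since $\theta$ is arbitrarily small, the first assertion of Proposition \ref{avg} finishes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Up to $\tau_\alpha$ we have $\|w\|_{H^1}\le C\alpha$ and
\begin{equation}\label{uF}
|(u,F)|\le3\delta^2\|w\|_\infty+CG(x(t)).
\end{equation}
By \eqref{energy} and Lemma \ref{outrun}, if $\alpha_0$ is small and $C'$ is large, the process $\Lambda(u)+C'\Gamma(x(t))$ has drift at least $\delta^2/2$ up to $\tau_\alpha$. It is also bounded there. Hence the conditional expectation of $(\tau_\alpha-t)^+$, given the past up to time $t$, is at most $C\delta^{-2}$. Iterating Markov's inequality,
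\begin{equation}\label{tail}
\Pb(\delta^2\tau_\alpha>2Cj)\le2^{-j},\qquad j\in\mathbb N .
\end{equation}
With Theorem \ref{unif} and \eqref{wbd}, this shows that the bounded variable
$$\sup_{t\le\tau_\alpha}\big(\|w(t)\|_\infty+|c(t)-c_0|\big)$$
tends to $0$ in probability. In particular $\|\eta(\tau_\alpha)\|_{H^1}=\alpha$ with probability tending to $1$.

Expand $\Lambda$ at $u=\varphi(\cdot-\X)-3w$. The mixed terms and $\int w^3$ are $O(\|w\|_\infty)$, so
$$\Lambda(u)-\Lambda(\varphi)=\|\eta\|_{H^1}^2+O(\|w\|_\infty).$$
Insert this in \eqref{energy}, and use \eqref{uF}, \eqref{tail} and Lemma \ref{outrun}. We find that
\begin{equation}\label{wald}
\delta^2\tau_\alpha+2\epsilon\int_0^{\tau_\alpha}(u-u_{xx}-u^2,dW)\to\alpha^2\quad\text{in }L^1(\Omega).
\end{equation}
The bracket of the stochastic integral is at most $C\epsilon^2\|\Phi\|_{\mathcal L^{0,1}}^2\tau_\alpha$. So the integral has mean zero, and $\delta^2\E\tau_\alpha\to\alpha^2$.

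If $\|\Phi\|_{\mathcal L^{0,1}}/\|\Phi\|_{\mathcal L_2^{0,1}}\to0$, the same bound shows that the bracket tends to $0$ in probability. If $\Phi$ is fixed, write
$$u-u_{xx}-u^2=(\varphi-\varphi''-\varphi^2)(\cdot-x(t))+v .$$
The first term contributes at most $C\int_0^{\tau_\alpha}G(x(t))dt$ to the bracket, and this tends to $0$ by Lemma \ref{outrun}. The term $v$ is bounded in $H^{-1}$ and tends weakly to $0$ as $\|w\|_\infty\to0$. Since $\Phi^*:H^{-1}\to L^2$ is compact, $\sup_{t\le\tau_\alpha}\|\Phi^*v\|_2\to0$ in probability. The bracket again tends to $0$.

In both cases \eqref{wald} gives $\delta^2\tau_\alpha\to\alpha^2$ in probability, and \eqref{tail} gives convergence in every $L^m(\Omega)$.
\end{pf}

The operators $\Phi_n$ satisfy $\|\Phi_n\|_{\mathcal L^{0,1}}\le1$ and $\|\Phi_n\|_{\mathcal L_2^{0,1}}\to\infty$. Every sequence of indices has a subsequence that is constant or tends to infinity. So for these noises $\delta^2\tau_\alpha\to\alpha^2$ whenever $\delta\to0$, however $n$ depends on $\epsilon$.

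\end{document}
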